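\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Weak-strong uniqueness and nonuniqueness]{Weak-strong uniqueness and
nonuniqueness for reaction-cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Shigesada-Kawasaki-Teramoto system for $n$ species with drift and
entropy-dissipating reactions is considered in a bounded domain with no-flux
boundary conditions. It is shown that a continuous weak solution is unique among
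all renormalized solutions. The continuous solution may vanish, and its gradient
only needs to be square integrable. No entropy inequality is assumed, and the
reactions are subject to no further growth or sign condition. Continuity can be
replaced by boundedness and a Serrin-type condition, but not by boundedness alone:
for $n\ge 17$ species in one space dimension, with symmetric positive coefficients
and without drift and reactions, there is a step function from which three
different bounded, strictly positive weak solutions emanate. The first result is
based on a weighted relative entropy, the second one on a degree argument for
similarity profiles.
\end{abstract}

\maketitle


\section{Introduction}

Chen and J\"ungel \cite{ChJu19} proved that a renormalized solution to the
population model of Shigesada, Kawasaki, and Teramoto (SKT) agrees with any positive
Lipschitz continuous solution that has the same initial datum. In this paper, we ask
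how regular the second solution has to be. We prove that continuity is sufficient and
that boundedness is not. In particular, weak solutions to the SKT system are in
general not unique.

The densities $u=(u_1,\ldots,u_n)$ solve
\begin{equation}\label{1.eq}
  \pa_t u_i-\diver J_i(u)=f_i(u),\quad
  J_i(u)=\sum_{j=1}^nA_{ij}(u)\na u_j-u_ib_i,\quad i=1,\ldots,n,
\end{equation}
in $\Omega_T=\Omega\times(0,T)$, where $\Omega\subset\R^d$ ($d\ge1$) is a bounded
Lipschitz domain with exterior normal $\nu$, together with the conditions
\begin{equation}\label{1.bic}
  J_i(u)\cdot\nu=0\quad\mbox{on }\pa\Omega,\qquad u(\cdot,0)=u^0\quad\mbox{in }\Omega.
\end{equation}
Here, $b_i$ is a drift, $f_i$ is a reaction rate, and
\begin{equation}\label{1.A}
  A_{ij}(u)=\delta_{ij}\bigg(a_{i0}+\sum_{k=1}^na_{ik}u_k\bigg)+a_{ij}u_i,
  \qquad a_{i0}>0,\ a_{ij}\ge0.
\end{equation}
The associated entropy density, with parameters $\pi_i>0$ and $\lambda_i\in\R$, is
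\begin{equation}\label{1.h}
  h(u)=\sum_{i=1}^n\pi_i\big(u_i(\log u_i-1+\lambda_i)+e^{-\lambda_i}\big)\ge0.
\end{equation}


\subsection{State of the art}

The model goes back to \cite{SKT79}. Global weak solutions for any number of species
were constructed in \cite{CDJ18}. For reactions of arbitrary growth, global
renormalized solutions in the sense of Fischer \cite{Fis15} were obtained in
\cite{ChJu17}. Uniqueness of weak solutions is known only under additional
assumptions, for instance for a positive definite diffusion matrix \cite{PhTe19}.

Weak-strong uniqueness for renormalized solutions was first proved by Fischer
\cite{Fis17} for diagonal diffusion. The result of \cite{ChJu19} for
\eqref{1.eq}-\eqref{1.A} requires a strong solution $v$ with $\inf v_i>0$ and
bounded $\na v$ and $\pa_tv$. Moreover, $\sum_if_i(u)$ has to be nonnegative for
large $u$ or to grow at most like $|u|^{2+2/d}$. Hopf \cite{Hop22} treated more
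general systems without such a condition, for renormalized solutions that in addition
obey an entropy dissipation inequality. The strong solution is again positive and
Lipschitz continuous. Recently, Geltner, Heitzinger, and J\"ungel \cite{GHJ26} removed
the positivity assumption and relaxed the gradient bound to an integrability
condition, provided that both solutions are bounded (see Remark \ref{rem.ghj}).
All these results need more integrability of $\na v$ than the entropy provides,
apart from a borderline claim in \cite{GHJ26} that we discuss in that remark.

Nonuniqueness has been shown in \cite{CJSY26,ElPa26} for segregated solutions to
systems of Busenberg-Travis type with drift. These systems are not parabolic. We are
not aware of an earlier example for the SKT system. Similarity profiles for
diffusion systems, which are the basis of our example, were studied by Mielke and
Schindler \cite{MiSc23} by monotonicity methods.


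\subsection{Key ideas}

The relative entropy $h(u|v)=h(u)-h(v)-h'(v)\cdot(u-v)$ of two bounded positive
solutions formally satisfies
$$
  \frac{d}{dt}\int_\Omega h(u|v)dx+c\int_\Omega|\na(u-v)|^2dx
  \le C\int_\Omega|u-v|^2\big(1+|\na v|^2\big)dx.
$$
Instead of assuming a bound for $\na v$, we cancel the last term. We choose a smooth
function $\widetilde v$ uniformly close to $v$ and add $\Lambda|u-v|^2h(v|\widetilde v)$
to the relative entropy. The dissipation of the factor $h(v|\widetilde v)$ produces
the term $-c\Lambda|u-v|^2|\na v|^2$, while the other new terms are harmless if
$\Lambda\|v-\widetilde v\|_\infty^2$ is small. Weights of this kind are familiar from
uniqueness proofs for harmonic maps with small image \cite{JaKa79}.

For unbounded $u$, we use the logarithmic cutoff of \cite{Fis17} and estimate
pointwise, as in \cite{Hop22}. Vacuum is handled by regularizing the entropy near
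$u_i=0$, an idea from \cite{BRZ22,GHJ26}; we have to switch the regularization off
for large $u$. The final truncation is doubly logarithmic, as in \cite{ChJu19}, but
it is a function of the entropy and not of $\sum_iu_i$. For this reason, no condition
on $\sum_if_i$ appears.

The counterexample consists of solutions $U(x/\sqrt t)$ with the same limits
$U(\pm\infty)$. Suppose first that the coefficients $a_{i0}$ may depend on $x/\sqrt t$.
If they are very small in a thin layer, this layer stores a mass $M(\phi)$ that depends
on the local value $\phi$ of the vector $(u_i(a_{i0}+\sum_ja_{ij}u_j))_i$. The profile
equation then reduces to an algebraic equation $\phi+KM(\phi)=\omega$. For four species
and a layer made of three parts, this equation can have three solutions. Thirteen
auxiliary species generate the variable coefficients, and the Brouwer degree carries
the three solutions through all approximations. The general strategy of finding
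several similarity solutions and then localizing them is known from the Navier-Stokes
equations \cite{ABC23,JiSv15}.


\subsection{Main results}

We write $\R^n_+=[0,\infty)^n$.

\begin{definition}\label{def.sol}
A function $u:\Omega_T\to\R^n_+$ is a {\em renormalized solution} to
\eqref{1.eq}-\eqref{1.A} if $u_i$, $\sqrt{u_i}\in L^2(0,T;H^1(\Omega))$ and
\begin{equation}\label{1.ren}
\begin{aligned}
  -\int_{\Omega_T}&\xi(u)\pa_t\phi\,dxdt-\int_\Omega\xi(u^0)\phi(\cdot,0)dx \\
  &=\sum_{i=1}^n\int_{\Omega_T}\Big(-J_i(u)\cdot\na\big(\phi\,\pa_i\xi(u)\big)
  +\phi\,\pa_i\xi(u)f_i(u)\Big)dxdt
\end{aligned}
\end{equation}
for all $\phi\in C_0^\infty(\overline\Omega\times[0,T))$ and all
$\xi\in C^\infty(\R^n_+)$ such that $\xi'$ has compact support. A {\em bounded weak
solution} is a bounded function $u:\Omega_T\to\R^n_+$ with
$u_i\in L^2(0,T;H^1(\Omega))$ that satisfies \eqref{1.ren} for $\xi(u)=u_i$,
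$i=1,\ldots,n$.
\end{definition}

Our hypotheses are the following ones.
\begin{enumerate}
\item[(H1)] Drift: $b_i\in L^\infty(\Omega_T;\R^d)$.
\item[(H2)] Reactions: $f:\R^n_+\to\R^n$ is locally Lipschitz continuous, and there
is $C_f\ge0$ such that $h'(u)\cdot f(u)\le C_f(1+h(u))$ for $u\in(0,\infty)^n$.
\item[(H3)] Diffusion: There is $\eta>0$ such that
$$
  z^Th''(u)A(u)z\ge\eta\sum_{i=1}^n\Big(1+\frac{1}{u_i}\Big)z_i^2
  \quad\mbox{for }u\in(0,\infty)^n,\ z\in\R^n.
$$
\end{enumerate}

\begin{remark}\rm
Hypothesis (H3) holds in both cases considered in \cite{ChJu19}, namely if $a_{ii}>0$
and $\pi_ia_{ij}=\pi_ja_{ji}$ (detailed balance), or if $\pi_i=1$ and
$a_{ii}>\frac14\sum_j(\sqrt{a_{ij}}-\sqrt{a_{ji}})^2$ (weak cross diffusion); see
\cite{CDJ18}. In these cases and for $C_f=0$, renormalized solutions exist whenever
$h(u^0)\in L^1(\Omega)$ \cite{ChJu17}. They have both regularity properties of
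Definition \ref{def.sol}, and both are also used in the proof in \cite{ChJu19}.
Allowing for $C_f>0$ includes competitive Lotka-Volterra terms.
\qed
\end{remark}

We measure distances by means of $D(w)=|w|\log(1+|w|)$.

\begin{theorem}[Weak-strong uniqueness and stability]\label{thm.ws}
Let (H1)-(H3) hold and let $R>1$. There exists $\sigma>0$, depending only on $R$, $d$,
and the data in (H1)-(H3), with the following property. Let $u$ be a renormalized
solution whose initial datum satisfies $h(u^0)\in L^1(\Omega)$, and let $v$ be a bounded
weak solution with initial datum $v^0$ and $|v|\le R-1$. Assume that
\begin{enumerate}
\item[\rm (a)] $v$ is continuous on $\overline{\Omega_T}$ or, more generally, its
$L^\infty$ distance to $C^0(\overline{\Omega_T};\R^n)$ is less than $\sigma$; or
\item[\rm (b)] $\na v\in L^q(0,T;L^p(\Omega))$, where $2\le p\le\infty$, $p>d$, and
$2/q+d/p=1$.
\end{enumerate}
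Then there is $C>0$, independent of $u$, such that for a.e.\ $t\in(0,T)$,
\begin{equation}\label{1.stab}
  \int_\Omega D(u(t)-v(t))dx\le C\int_\Omega D(u^0-v^0)dx.
\end{equation}
In particular, $u^0=v^0$ implies that $u=v$.
\end{theorem}

Each of the cases (a) and (b) contains the main theorem of \cite{ChJu19}. It is natural
to ask whether (a) and (b) can be dropped. The answer is negative.

\begin{theorem}[Nonuniqueness]\label{thm.non}
Let $n\ge17$, $\Omega=(-1,1)$, $b=0$, and $f=0$. There exist $T>0$, coefficients
$a_{i0}>0$ and $a_{ij}=a_{ji}>0$, and vectors $u^\pm\in(0,\infty)^n$ such that
\eqref{1.eq}-\eqref{1.A} with
$$
  u^0(x)=u^-\quad\mbox{for }x<0,\qquad u^0(x)=u^+\quad\mbox{for }x>0
$$
has at least three different bounded weak solutions. They are renormalized solutions,
satisfy the entropy equality, take values in a compact subset of $(0,\infty)^n$, and
are continuous on $\overline\Omega\times(0,T]$. For all $2\le p\le\infty$ and
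$2/q+1/p=1$, the function $t\mapsto\|\pa_xu(t)\|_{L^p(\Omega)}$ belongs to the weak
Lebesgue space $L^{q,\infty}(0,T)$.
\end{theorem}

These coefficients satisfy the detailed-balance and the weak cross-diffusion
condition, and $u^0$ is bounded and strictly positive. Thus, all assumptions of
\cite{ChJu19} on the data are met. The example shows that the smallness of $\sigma$
in (a) is needed and that, for $d=1$, the space $L^q$ in (b) cannot be replaced by
$L^{q,\infty}$. Adding dummy variables gives nonuniqueness in $(-1,1)^d$ for every $d$.
We have not tried to minimize the number of species, and we do not know whether
bounded weak solutions are unique for $n=2$.

\begin{remark}\label{rem.ghj}\rm
Theorem 1 of the preprint \cite{GHJ26} asserts weak-strong uniqueness for bounded
solutions if $\na v\in L^2(0,T;L^p(\Omega))$ for some $p>d$. The solutions of Theorem
\ref{thm.non} have this regularity for every $p<\infty$, so the assertion cannot hold
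in this form. The discrepancy comes from the inequality
$$
  \int_\Omega|w|^2|\na v|^2dx\le\gamma\|\na w\|_{L^2}^2
  +C(\gamma)\big(1+\|\na v\|_{L^p}^2\big)\|w\|_{L^2}^2
$$
in \cite[Section 1.3]{GHJ26}. It fails for $p<\infty$, as is seen by taking
$w=w_1(x/r)$ and $v=Kv_1(x/r)$ with bump functions $w_1$, $v_1$, a large constant $K$,
and $r\to0$. The correct power of $\|\na v\|_{L^p}$ is $2p/(p-d)$. With this
correction, the argument of \cite{GHJ26} gives case (b) for bounded $u$, and we follow
it in that case.
\qed
\end{remark}

Section \ref{sec.aux} contains a chain rule and the regularized entropy. Theorems
\ref{thm.ws} and \ref{thm.non} are proved in sections \ref{sec.ws} and \ref{sec.non},
respectively.


\section{Some auxiliary results}\label{sec.aux}

Let $u$ and $v$ be as in Theorem \ref{thm.ws} and let
$\widetilde v\in C^\infty(\overline{\Omega_T};\R^n_+)$. For a smooth function
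$F=F(u,v,\widetilde v)$ on $\R^{3n}_+$, we set
\begin{align*}
  \cJ[F]&=\sum_{i=1}^n\big(\pa_{u_i}F\,J_i(u)+\pa_{v_i}F\,J_i(v)\big), \\
  \cR[F]&=-\sum_{i=1}^n\big(\na\pa_{u_i}F\cdot J_i(u)+\na\pa_{v_i}F\cdot J_i(v)\big)
  +\pa_uF\cdot f(u)+\pa_vF\cdot f(v)+\pa_{\widetilde v}F\cdot\pa_t\widetilde v,
\end{align*}
where $\na$ is the spatial gradient of the composite function. Formally,
$\pa_tF=\diver\cJ[F]+\cR[F]$. The definitions yield the pointwise rules
\begin{align}
  \cR[FG]&=F\cR[G]+G\cR[F]-\na F\cdot\cJ[G]-\na G\cdot\cJ[F], \label{2.prod} \\
  \cR[\Theta(F)]&=\Theta'(F)\cR[F]-\Theta''(F)\na F\cdot\cJ[F]. \label{2.comp}
\end{align}

\begin{lemma}\label{lem.chain}
Let $F$ be equal to a constant for all sufficiently large $|u|$. Then, for a.e.\ $t$,
$$
  \int_\Omega F(u,v,\widetilde v)(t)dx-\int_\Omega F(u^0,v^0,\widetilde v(0))dx
  =\int_0^t\int_\Omega\cR[F]dxds.
$$
\end{lemma}

\begin{proof}
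We may assume that $F$ vanishes for $u$ outside a ball. Let
$\psi\in C_0^\infty(\R^n_+;[0,1])$ equal one on this ball, and set
$\xi(u)=(\psi(u),\psi(u)u)$ and $W=(\xi(u),v,\widetilde v)$. Choose a smooth function
$\psi_0$ that vanishes near zero and satisfies $\psi_0(1)=1$. Then
$\widehat F(s,z,v,\widetilde v)=\psi_0(s)F(z/s,v,\widetilde v)$ is smooth on
$\R_+^{3n+1}$, and $F=\widehat F(W)$.

The function $W$ is bounded and belongs to $L^2(0,T;H^1(\Omega))$. By \eqref{1.ren},
it solves $\pa_tW=\diver G+g$ weakly, with no-flux conditions and initial datum
$W^0=(\xi(u^0),v^0,\widetilde v(0))$, where $G=\cJ[W]\in L^2(\Omega_T)$ and
$g=\cR[W]\in L^1(\Omega_T)$. By density, spatial test functions in
$H^1(\Omega)\cap L^\infty(\Omega)$ are allowed. We test the equation for the Steklov
average $W_\tau(t)=\tau^{-1}\int_t^{t+\tau}W\,ds$ with $\widehat F'(W_\tau)$:
$$
  \int_\Omega\widehat F(W_\tau)dx\Big|_0^t=\int_0^t\int_\Omega
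  \big(-G_\tau:\na\widehat F'(W_\tau)+g_\tau\cdot\widehat F'(W_\tau)\big)dxds.
$$
As $\tau\to0$, the functions $\widehat F'(W_\tau)$ stay bounded and converge in
$L^2(0,t;H^1(\Omega))$. Hence, we can pass to the limit on the right-hand side, and the
limit integrand equals $\cR[F]$ by the classical chain rule. Furthermore,
$W_\tau(t)\to W(t)$ in $L^2(\Omega)$ for a.e.\ $t$. It remains to check that
$W_\tau(0)\to W^0$ in $L^2(\Omega)$. For $v$, this follows from
$v\in C^0([0,T];L^2(\Omega))$. For $\xi(u)$, identity \eqref{1.ren} gives weak
convergence. Applied to $|\xi|^2$, it also gives
$\tau^{-1}\int_0^\tau\|\xi(u)\|_{L^2}^2ds\to\|\xi(u^0)\|_{L^2}^2$. By Jensen's
inequality, the convergence is strong.
\end{proof}

For $s>0$, we introduce $h_s(u)=h(u+sI)$, where $I=(1,\ldots,1)$, and
$|z|_s^2=\sum_iz_i^2/(u_i+s)$. Since $A(u+sI)-A(u)$ is $s$ times a constant matrix,
$$
  \big|z^Th_s''(u)\big(A(u+sI)-A(u)\big)z\big|\le C\sqrt s\,|z|_s|z|.
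$$
Thus, (H3) shows that for all sufficiently small $s>0$,
\begin{equation}\label{2.shift}
  z^Th_s''(u)A(u)z\ge\frac\eta2\big(|z|^2+|z|_s^2\big)\quad\mbox{for }u\in\R^n_+,\ z\in\R^n.
\end{equation}
We fix $\chi\in C_0^\infty(\R^n;[0,1])$ with $\chi=1$ for $|u|\le R$ and $\chi=0$ for
$|u|\ge R+1$. Since $1-\chi$ is nonnegative with bounded second derivatives, we have
$|\chi'|\le C\sqrt{1-\chi}$. For $0<\eps\le\delta$, we define
$$
  \widehat h=\chi h_\delta+(1-\chi)h_\eps,\qquad
  \rho_\eps(u)=|h_\eps'(u)|\,|f(u)-f(u+\eps I)|.
$$
On bounded sets, $\rho_\eps\le C\eps(1+|\log\eps|)$, so $\rho_\eps\to0$ locally
uniformly in $\R^n_+$ as $\eps\to0$.

\begin{lemma}\label{lem.glue}
There exist $\delta\in(0,1)$ and $C>0$ such that \eqref{2.shift} holds for $s\le\delta$
and, for all $0<\eps\le\delta$, the function $\widehat h$ is convex on $\R^n_+$ and
\begin{equation}\label{2.glue}
  \cR[\widehat h(u)]\le-\frac\eta8|\na u|^2+C(1+h_\eps(u))+\rho_\eps(u).
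\end{equation}
\end{lemma}

\begin{proof}
Let $r=h_\delta-h_\eps$ and $S^2=|z|^2+(1-\chi)|z|_\eps^2$. We have
$$
  \widehat h''=\chi h_\delta''+(1-\chi)h_\eps''+\chi'\otimes r'+r'\otimes\chi'+r\chi''.
$$
On the support of $\chi$, it holds that $|r|\le C\sqrt\delta$ and, because of
$\log(1+x)\le\sqrt x$,
$$
  0\le\pa_ir=\pi_i\log\frac{u_i+\delta}{u_i+\eps}\le\pi_i\sqrt{\frac{\delta}{u_i+\eps}}.
$$
The off-diagonal entries in the $i$th row of $A(u)$ contain the factor $u_i$. Therefore,
$$
  |r'\cdot z|+|r'\cdot A(u)z|\le C\sqrt\delta\,(|z|_\eps+|z|),
$$
where $C$ does not depend on $\delta$ and $\eps$. Together with
$|\chi'|\le C\sqrt{1-\chi}$, this shows that the last three terms in $\widehat h''$
contribute at most $C\sqrt\delta S^2$ to $|z^T\widehat h''Az|$. By \eqref{2.shift}, we
can fix $\delta$ so small that
\begin{equation}\label{2.coer}
  z^T\widehat h''(u)A(u)z\ge\frac\eta4S^2.
\end{equation}
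In particular, $\widehat h''$ is invertible on $\R^n_+$. It is positive definite at
$u=0$ and hence everywhere.

The same bounds and the boundedness of $h_s''(u)\operatorname{diag}(u)$ give
$|z^T\widehat h''\operatorname{diag}(u)y|\le CS|y|$ for $y\in\R^n$. So the drift term
is absorbed by \eqref{2.coer}, applied to $z=\pa u/\pa x_k$, up to a constant.
Finally, (H2) at the point $u+\eps I$ yields
$$
  \widehat h'\cdot f=\chi h_\delta'\cdot f+r\chi'\cdot f+(1-\chi)h_\eps'\cdot f
  \le C+C_f(1+h_\eps)+\rho_\eps,
$$
which proves \eqref{2.glue}.
\end{proof}


\section{Proof of Theorem \ref{thm.ws}}\label{sec.ws}

We set $w=u-v$ and $D=D(w)$, and we fix $\delta$ as in Lemma \ref{lem.glue}. No
constant in this section depends on $\eps\in(0,\delta]$ or on $u$. Up to the end of
section \ref{sec.corr}, the constants $c$, $C$, $C_0$, $C_1$ depend only on $R$, $d$,
and the data, while $\widetilde C$ may also depend on $\sigma$ and $\widetilde v$.
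Let $\vartheta\in C^\infty(\R;[0,1])$ equal one on $(-\infty,0]$ and zero on $[1,\infty)$.

\subsection{The modified relative entropy}

Let $\ell(u,v)=h_\delta(v)+h_\delta'(v)\cdot(u-v)$. We choose $L\ge R+2$ such that
$h_\eps(u)\ge2|\ell(u,v)|$ and $h_\eps(u)\ge c|u|\log|u|$ for $|u|\ge L$, $|v|\le R$.
For $\theta\in(0,1)$, the cutoff $\varphi(u)=\vartheta(\theta\log(|u|/L))$ equals one
for $|u|\le L$, has compact support, and satisfies
$|u||\varphi'|+|u|^2|\varphi''|\le C\theta$. Since $\ell$ and $A$ are affine in $u$, we
can fix $\theta$ so small that
\begin{equation}\label{3.cut}
  \big|z^T\pa_u^2(\varphi\ell)A(u)z\big|\le\frac{\eta}{32}|z|^2
  \quad\mbox{for }u\in\R^n_+,\ |v|\le R.
\end{equation}
We define
$$
  E_0(u,v)=\widehat h(u)-\varphi(u)\ell(u,v).
$$
For $|v|\le R-1$, it holds that
\begin{equation}\label{3.equiv}
  cD\le E_0\le CD.
\end{equation}
Indeed, if $|u|\le R$, then $E_0=h_\delta(u|v)$ is comparable to $|w|^2$. In the set
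$\{|u|\le L\}$, the function $E_0=\widehat h-\ell$ is bounded, convex in $u$, and zero
at $u=v$. So for $R\le|u|\le L$, it is not smaller than its value at the point where
the segment from $v$ to $u$ meets $\{|u|=R\}$, and this value is at least $c$. If
$|u|\ge L$, then $h_\eps/2\le E_0\le3h_\eps/2$.

Next, we fix $L_1>L$ and $\zeta\in C_0^\infty(\R^n;[0,1])$ such that $\zeta=1$ on the
support of $\varphi$ and $\zeta=0$ for $|u|\ge L_1$. We set
$$
  Y=\zeta(u)w,\qquad
  \cG=\begin{cases}|\na w|^2&\mbox{if }|u|\le R,\\
  |\na u|^2&\mbox{if }R<|u|\le L_1,\\ 0&\mbox{if }|u|>L_1.\end{cases}
$$
Observe that $|Y|^2\le CD$, and that $|w|\ge1$ and $\zeta\le|Y|$ if $|u|>R$.

\subsection{Estimate of the entropy production}

We claim that
\begin{equation}\label{3.E0}
  \cR[E_0]\le-\frac{\eta}{16}\cG+C_0|Y|^2|\na v|^2+CD+\rho_\eps(u).
\end{equation}
First, let $|u|\le R$. Then $Y=w$, $\pa_uE_0=h_\delta'(u)-h_\delta'(v)$, and
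$\pa_vE_0=-h_\delta''(v)w$. With $P=\pa_uE_0+\pa_vE_0$, we can write
$$
  \cR[E_0]=-\na\pa_uE_0:(J(u)-J(v))-\na P:J(v)+\pa_uE_0\cdot(f(u)-f(v))+P\cdot f(v).
$$
The function $h_\delta$ is smooth on $\R^n_+$, so Taylor's formula gives $P=O(|w|^2)$ and
\begin{align*}
  \na\pa_uE_0&=h_\delta''(u)\na w+O(|w||\na v|), \qquad
  \na P=O(|w||\na w|+|w|^2|\na v|), \\
  J(u)-J(v)&=A(u)\na w+O\big(|w|(1+|\na v|)\big).
\end{align*}
We infer from \eqref{2.shift} and Young's inequality that
$\cR[E_0]\le-\frac\eta4|\na w|^2+C|w|^2(1+|\na v|^2)$.

Second, let $|u|>R$. Then $1+h_\eps\le CD$. The only term in $\cR[\varphi\ell]$ that
is quadratic in $\na u$ is controlled by \eqref{3.cut}, and all terms vanish outside
the support of $\varphi$. Hence,
$$
  |\cR[\varphi\ell]|\le\frac{\eta}{32}|\na u|^2+C\zeta(1+|\na u|+|\na v|)(1+|\na v|)
  \le\frac{\eta}{16}|\na u|^2+C|Y|^2|\na v|^2+CD.
$$
Combining this estimate with \eqref{2.glue} proves \eqref{3.E0}.

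\subsection{The weighted term}\label{sec.corr}

We abbreviate $N^2=\cG+|Y|^2|\na v|^2+D$ and claim that
\begin{equation}\label{3.Y}
  |\na Y|+|\cJ[Y]|\le CN,\qquad|Y|\,|\cR[Y]|\le CN^2.
\end{equation}
If $|u|\le R$, this follows from $\cJ[Y]=J(u)-J(v)$ and $\cR[Y]=f(u)-f(v)$. If
$R<|u|\le L_1$, we have $D\ge\log2$, $\zeta\le|Y|\le C$, and
$$
  |\na Y|+|\cJ[Y]|\le C(1+|\na u|+\zeta|\na v|).
$$
Moreover, $Y$ is affine in $v$, so $\cR[Y]$ has no term that is quadratic in $\na v$:
$$
  |\cR[Y]|\le C(1+|\na u|)(1+|\na u|+|\na v|).
$$
These bounds imply \eqref{3.Y}. For $|u|>L_1$, the left-hand sides vanish. We deduce
from \eqref{2.prod} and \eqref{3.Y} that
\begin{equation}\label{3.Y2}
  \big|\na|Y|^2\big|+\big|\cJ[|Y|^2]\big|\le C|Y|N,\qquad\cR[|Y|^2]\le CN^2.
\end{equation}

Now assume (a) with some $\sigma\le1$. Taking positive parts and approximating
uniformly, we find $\widetilde v\in C^\infty(\overline{\Omega_T};\R^n_+)$ with
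$|v-\widetilde v|\le\sigma$. The weight $m=h_\delta(v|\widetilde v)$ satisfies
$0\le m\le C\sigma^2$ and $|\pa_vm|+|\pa_{\widetilde v}m|\le C\sigma$. Therefore, using
\eqref{2.shift},
\begin{align*}
  &|\na m|+|\cJ[m]|\le C\sigma|\na v|+\widetilde C, \\
  &\cR[m]\le-\big(h_\delta''(v)\na v-h_\delta''(\widetilde v)\na\widetilde v\big):J(v)
  +\widetilde C\le-\frac\eta4|\na v|^2+\widetilde C.
\end{align*}
The product rule \eqref{2.prod}, estimate \eqref{3.Y2}, and Young's inequality lead to
\begin{align}
  \cR[|Y|^2m]&\le|Y|^2\Big(-\frac\eta4|\na v|^2+\widetilde C\Big)+C\sigma^2N^2
  +C|Y|N\big(\sigma|\na v|+\widetilde C\big) \nonumber \\
  &\le-\frac\eta8|Y|^2|\na v|^2+C_1\sigma^2N^2+\widetilde CD. \label{3.corr}
\end{align}
The constants $C_0$ and $C_1$ do not depend on $\sigma$ and $\widetilde v$. We choose
$\Lambda=8(C_0+1)/\eta$ and then $\sigma$ such that
$\Lambda C_1\sigma^2\le\min\{1,\eta/32\}$. This is the number $\sigma$ of the theorem.

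We set $E=E_0+\Lambda|Y|^2m$ in case (a) and $E=E_0$ in case (b). In both cases, $E$
satisfies \eqref{3.equiv} and equals $h_\eps(u)$ for $|u|\ge L_1$. By \eqref{3.E0} and
\eqref{3.corr},
\begin{equation}\label{3.E}
  \cR[E]\le-\frac{\eta}{32}\cG+C_*|Y|^2|\na v|^2+\widetilde CD+\rho_\eps(u),
\end{equation}
where $C_*=0$ in case (a) and $C_*=C_0$ in case (b).

\subsection{The limits $\eps\to0$ and $M\to\infty$}

To apply Lemma \ref{lem.chain}, we need to truncate $E$. Let $M$ be larger than
$h_\eps(u)$ for all $|u|\le L_1$ and $\eps\le\delta$. We define
$$
  \Theta(s)=\int_0^s\vartheta\big(\log\log(r+e)-\log\log(M+e)\big)dr,\qquad
  E^M=E+\Theta(h_\eps(u))-h_\eps(u).
$$
Then $E^M=E$ where $h_\eps\le M$, and $E^M=\Theta(h_\eps)$ elsewhere. In particular,
$E^M$ is constant for large $|u|$, and $c\min\{D,M\}\le E^M\le CD$, with constants
independent of $M$.

Consider the set $\{h_\eps(u)>M\}$. It is contained in $\{|u|\ge r_M\}$, where
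$r_M\to\infty$ as $M\to\infty$, uniformly in $\eps$. Let
$\Gamma=1+|\na u|+\sum_i|\na\sqrt{u_i}|\in L^2(\Omega_T)$. Since $\sqrt s\log s$ is
bounded on $(0,1]$, we have in this set
$$
  |\pa_ih_\eps||\na u_i|\le C\Gamma\log|u|,\qquad u_i|\pa_ih_\eps|\le C|u|\log|u|.
$$
By the form \eqref{1.A} of $A$, this gives $|\na h_\eps|\le C\Gamma\log|u|$ and
$|\cJ[h_\eps]|\le C\Gamma|u|\log|u|$. On the other hand,
$$
  |\Theta''(h_\eps)|\le\frac{C}{(h_\eps+e)\log(h_\eps+e)}\le\frac{C}{|u|(\log|u|)^2}.
$$
Thus, by \eqref{2.comp}, \eqref{3.E}, and $0\le\Theta'\le1$,
$$
  \cR[E^M]\le\widetilde CD+\Theta'(h_\eps)\rho_\eps(u)+C\Gamma^2
  \quad\mbox{in }\{h_\eps(u)>M\}.
$$
In the complement, $\cR[E^M]=\cR[E]$ is estimated by \eqref{3.E}.

We insert these bounds into Lemma \ref{lem.chain}. For fixed $M$, the term $\rho_\eps$
appears only on a bounded set of values of $u$, so it vanishes as $\eps\to0$.
Afterwards, we let $M\to\infty$. The integral of $\Gamma^2$ over $\{|u|\ge r_M\}$ tends
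to zero, and we conclude by monotone convergence that for a.e.\ $t$,
\begin{equation}\label{3.fin}
  c\int_\Omega D(t)dx+\frac{\eta}{32}\int_0^t\int_\Omega\cG\,dxds
  \le C\int_\Omega D(0)dx
  +\int_0^t\int_\Omega\big(\widetilde CD+C_*|Y|^2|\na v|^2\big)dxds.
\end{equation}
Here, $D(0)=D(u^0-v^0)$. All integrals are finite, since $u\in L^2(\Omega_T)$ and $Y$
is bounded.

\subsection{End of the proof}

In case (a), we have $C_*=0$, and \eqref{1.stab} follows from Gronwall's lemma. In case
(b), the H\"older, Gagliardo-Nirenberg, and Young inequalities give for any $\gamma>0$,
\begin{align*}
  \int_\Omega|Y|^2|\na v|^2dx
  &\le C\|\na v\|_{L^p}^2\|Y\|_{L^2}^{2-2d/p}\|Y\|_{H^1}^{2d/p} \\
  &\le\gamma\|\na Y\|_{L^2}^2+C(\gamma)\big(1+\|\na v\|_{L^p}^q\big)\|Y\|_{L^2}^2.
\end{align*}
We use $|\na Y|^2\le CN^2$ and $|Y|^2\le CD$. For small $\gamma$, we obtain
$$
  C_*\int_\Omega|Y|^2|\na v|^2dx\le\frac{\eta}{32}\int_\Omega\cG\,dx
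  +C\big(1+\|\na v\|_{L^p}^q\big)\int_\Omega D\,dx.
$$
By \eqref{3.fin}, the function $t\mapsto\int_\Omega D(t)dx$ is bounded, and Gronwall's
lemma yields \eqref{1.stab} again. \qed


\section{Proof of Theorem \ref{thm.non}}\label{sec.non}

For $d=1$, $b=0$, and $f=0$, system \eqref{1.eq} reads as
$$
  \pa_tu=\pa_x^2\Phi(u),\qquad\Phi_i(u)=u_i\big(\alpha_i+(au)_i\big),
$$
where $\alpha=(a_{i0})$, $a=(a_{ij})$, and $\Phi'=A$. During the construction, we admit
any $n$, any $\alpha\in(0,\infty)^n$, and any matrix $a$ with nonnegative entries. We
use the standard properties of the Brouwer degree \cite[Chapter 1]{Dei85}.

\subsection{Similarity profiles}

The map $\Phi$ is a bijection of $(0,\infty)^n$. Indeed, given $V\in(0,\infty)^n$, the
map $u\mapsto(V_i/(\alpha_i+(au)_i))_i$ is a contraction of
$\{0<u_i\le V_i/\alpha_i\}$ in the complete metric $\max_i|\log(u_i/\widehat u_i)|$.
The matrix $\operatorname{diag}(u)^{-1}A(u)\operatorname{diag}(u)$ has a positive
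diagonal and is strictly diagonally dominant in each row. So the eigenvalues of $A(u)$
have positive real parts. Consequently, the inverse $u=\Psi(V;\alpha,a)$ is smooth in
all arguments, the eigenvalues of $\pa_V\Psi$ have positive real parts, and
$0<\Psi_i\le V_i/\alpha_i$.

The function $U(x/\sqrt t)$ is a solution if and only if $\Phi(U)''+\frac y2U'=0$. In
terms of $V=\Phi(U)$ and $Z=V'+\frac y2U$, this equation becomes
\begin{equation}\label{4.ode}
  V'=Z-\frac y2U,\qquad Z'=\frac12U,\qquad U=\Psi(V;\alpha,a).
\end{equation}
We also consider \eqref{4.ode} for variable $\alpha$. A {\em medium} is a piecewise
continuous bounded function $\alpha:\R\to(0,\infty)^n$ that has limits at $\pm\infty$
and satisfies $\inf\alpha_i>0$. We call $z=(V(0),Z(0))$ {\em admissible} for
$(\alpha,a)$ if the solution to \eqref{4.ode} exists on $\R$ and $V$ has limits in
$(0,\infty)^n$ at $\pm\infty$. In this case, we set
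$$
  F(z)=(V(-\infty),V(+\infty))\in\R^{2n}.
$$

\begin{lemma}\label{lem.shoot}
Let $z$ be admissible for $(\alpha,a)$. Let $z_k\to z$ and $a_k\to a$, and let
$\alpha_k$ be media with common positive upper and lower bounds that converge to
$\alpha$ a.e.\ and uniformly outside some bounded interval. Then $z_k$ is admissible for
$(\alpha_k,a_k)$ if $k$ is large, and the corresponding maps satisfy $F_k(z_k)\to F(z)$.
The same holds for each half-line separately. If $\alpha$ is constant, all derivatives
of $U$ are $O(e^{-cy^2})$ for some $c>0$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider $y\ge0$. On bounded intervals, the solutions
converge uniformly by Gronwall's lemma. Let $V_+=V(\infty)$. By Lyapunov's theorem,
there are a scalar product on $\R^n$, whose norm is used in this proof, and $\gamma>0$
such that
\begin{equation}\label{4.mon}
  \langle\Psi(V)-\Psi(\widehat V),V-\widehat V\rangle\ge\gamma|V-\widehat V|^2
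\end{equation}
for all $V$, $\widehat V$ in the closed ball $B$ with center $V_+$ and any small radius
$r$, and for all parameters close to $(\alpha(\infty),a)$.

For any solution to \eqref{4.ode}, the function $W=2Z/y$ satisfies
$$
  V'=\frac y2(W-U),\qquad W'=-\frac{2}{y^2}(V-V_+)'.
$$
An integration by parts shows that
\begin{equation}\label{4.W}
  |W(y)-W(y_0)|\le4r/y_0^2\quad\mbox{as long as }V\in B\mbox{ on }[y_0,y].
\end{equation}
For the solution with datum $z$, the equation $Z'=U/2$ gives
$W(y)\to\Psi(V_+;\alpha(\infty),a)$. Therefore, we can choose first $y_0$ and then $k$
so large that $|V_k(y_0)-V_+|<r$ and
$$
  |W_k(y_0)-\Psi(V_+;\alpha_k(y),a_k)|+4r/y_0^2\le\gamma r/2\quad\mbox{for all }y\ge y_0.
$$
As long as $V_k\in B$, we infer from \eqref{4.mon} and \eqref{4.W} that
$$
  \frac{d}{dy}|V_k-V_+|\le\frac{\gamma y}{2}\Big(\frac r2-|V_k-V_+|\Big).
$$
Hence, $V_k$ never leaves $B$. By \eqref{4.W} with larger values of $y_0$, the function
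$W_k$ has a limit $W_k^\infty$, and
$|W_k^\infty-\Psi(V_+;\alpha_k(\infty),a_k)|\le\gamma r/2$. In view of \eqref{4.mon},
Brouwer's theorem provides $V_k^\infty\in B$ with
$\Psi(V_k^\infty;\alpha_k(\infty),a_k)=W_k^\infty$. Then
$$
  \frac{d}{dy}|V_k-V_k^\infty|\le\frac y2\big(o(1)-\gamma|V_k-V_k^\infty|\big)
  \quad\mbox{as }y\to\infty,
$$
so $V_k(y)\to V_k^\infty$. Since $r$ is arbitrary, the first claim follows. If $\alpha$
is constant, then $V''=-\frac y2\pa_V\Psi(V)V'$, and \eqref{4.mon} yields the Gaussian
decay of $V'$. The equation gives the decay of the higher derivatives.
\end{proof}

In particular, the admissible data form an open set on which $F$ is continuous. We say
that $(\alpha,a)$ has {\em property (M)} if there are a point $\omega\in\R^{2n}$ and three
disjoint bounded open sets $\cO_j$ whose closures consist of admissible data, such that
$$
  \omega\notin F(\pa\cO_j),\qquad\deg(F,\cO_j,\omega)\ne0,\qquad j=1,2,3.
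$$
Then \eqref{4.ode} has three different solutions with the same limits. In the situation
of Lemma \ref{lem.shoot}, $F_k\to F$ uniformly on $\overline{\cO_j}$. Thus, property (M)
passes from $(\alpha,a)$ to $(\alpha_k,a_k)$ for large $k$.

\subsection{An algebraic equation with three solutions}

Let $n=4$, and let $a^*$ be the symmetric matrix with $a^*_{1j}=a^*_{j1}=1$ for
$j=2,3,4$ and all other entries zero.

\begin{lemma}\label{lem.alg}
There exist $\alpha^1,\alpha^2,\alpha^3,\omega\in(0,\infty)^4$ and a diagonal matrix $K$
with $K_{ii}>0$ such that the equation
$$
  G(\phi):=\phi+KM(\phi)=\omega,\quad\mbox{where }
  M(\phi)=\sum_{k=1}^3\Psi(\phi;\alpha^k,a^*),
$$
has at least three solutions $\phi\in(0,\infty)^4$ with $\det G'(\phi)\ne0$.
\end{lemma}

\begin{proof}
The vector $u=\Psi(\phi;\alpha,a^*)$ is determined by
\begin{equation}\label{4.star}
  \phi_1=\alpha_1u_1+\sum_{j=2}^4\frac{\phi_ju_1}{\alpha_j+u_1},\qquad
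  u_j=\frac{\phi_j}{\alpha_j+u_1},\quad j=2,3,4.
\end{equation}
We consider $\phi$ close to $\phi^*=(5,2,2,4)$ and take, for small $\eps>0$,
$$
  \alpha^1=(\eps,1,1,\eps^{-2}),\qquad\alpha^2=(1,\eps,1,\eps^2),\qquad
  \alpha^3=(1,1,\eps,\eps^2).
$$
Substituting $u_1=s/\eps$ for $\alpha^1$ and $u_1=\eps s$ for $\alpha^2$, the first
equation in \eqref{4.star} becomes, respectively,
\begin{align*}
  \phi_1&=s+\frac{(\phi_2+\phi_3)s}{\eps+s}+\frac{\phi_4\eps s}{1+\eps s}, \\
  \phi_1&=\eps s+\frac{\phi_2s}{1+s}+\frac{\phi_3\eps s}{1+\eps s}+\frac{\phi_4s}{\eps+s}.
\end{align*}
For $(\eps,\phi)=(0,\phi^*)$, both equations have the simple root $s=1$. By the implicit
function theorem, $s$ is a smooth function of $(\eps,\phi)$ near this point. Therefore,
as $\eps\to0$, the vector $\eps(u_1,u_2,u_3)$ converges in $C^1$ near $\phi^*$ to
$(\phi_1-\phi_2-\phi_3,0,0)$ in the first case and to $(0,\phi_2-\phi_1+\phi_4,0)$ in the
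second one. The case of $\alpha^3$ follows by exchanging the indices $2$ and $3$. We
conclude that
$$
  \eps\bigg(\frac{\pa M_i}{\pa\phi_j}(\phi^*)\bigg)_{i,j=1}^3\to
  \begin{pmatrix}1&-1&-1\\-1&1&0\\-1&0&1\end{pmatrix},
$$
and the limit has determinant $-1$. We fix $\eps$ such that this principal minor of
$M'(\phi^*)$ is negative. Choosing $K_{11}=K_{22}=K_{33}$ large and then $K_{44}>0$
small, we achieve that $\det G'(\phi^*)<0$.

By Sard's theorem, $G$ has a regular value $\omega$ near $G(\phi^*)$ with a preimage at
which $\det G'<0$. We have $\phi_i\le(\phi+\theta KM(\phi))_i\le C\phi_i$ for
$0\le\theta\le1$. So this homotopy shows that the degree of $G$ at $\omega$ equals one on
a sufficiently large box with compact closure in $(0,\infty)^4$. Hence, there are at
least two further preimages.
\end{proof}

\subsection{A thin layer}

We define $\alpha^0$ by $\sqrt{\pi\alpha_i^0}=4K_{ii}$ and, for $\mu>0$, the medium
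$$
  \alpha_\mu(y)=\begin{cases}\mu\alpha^k&\mbox{if }k\mu<y<(k+1)\mu,\ k=1,2,3,\\
  \alpha^0&\mbox{otherwise.}\end{cases}
$$

\begin{lemma}\label{lem.layer}
The pair $(\alpha_\mu,\mu^2a^*)$ has property (M) for sufficiently small $\mu>0$.
\end{lemma}

\begin{proof}
For the pair $(\alpha^0,0)$ and the datum $(\phi,q)$, the solution to \eqref{4.ode} is
$$
  V_i(y)=\phi_i+q_i\int_0^ye^{-s^2/(4\alpha_i^0)}ds,\qquad V(\pm\infty)=\phi\pm4Kq,
$$
as long as it is positive. We introduce
$$
  F_0(\phi,q)=\big(\phi-4Kq,\ \phi+4Kq+2KM(\phi)\big)
$$
on the open set where $\phi$ and all components of $F_0$ are positive.

Let $\mu\to0$, and let the data $z_\mu$ converge to a point $(\phi,q)$ of this set. In the
$k$th part of the layer,
$$
  U=\Psi(V;\mu\alpha^k,\mu^2a^*)=\mu^{-1}\Psi(V;\alpha^k,a^*).
$$
Thus, $yU$, $Z$, and $V'$ stay bounded on $[0,4\mu]$, and \eqref{4.ode} gives
$$
  (V,Z)(4\mu)\to\big(\phi,q+\tfrac12M(\phi)\big).
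$$
For $y\ge4\mu$, the solution coincides with a solution for the pair $(\alpha^0,\mu^2a^*)$
whose datum at $y=0$ has the same limit. Lemma \ref{lem.shoot}, applied on each half-line,
shows that $z_\mu$ is eventually admissible and that $F_\mu(z_\mu)\to F_0(\phi,q)$. So
$F_\mu\to F_0$ locally uniformly.

The equation $F_0(\phi,q)=(\omega,\omega)$ is equivalent to $G(\phi)=\omega$ and
$4Kq=\phi-\omega$. By Lemma \ref{lem.alg}, it has three nondegenerate solutions. Small
balls around them can be taken as the sets $\cO_j$.
\end{proof}

\subsection{Constant coefficients}

We fix $\mu$ as in Lemma \ref{lem.layer} and generate the medium by additional species.
The main tool is the observation that a fast species is almost inversely proportional to
its own diffusivity.

\begin{lemma}\label{lem.inv}
Let $P:\R\to(0,\infty)$ be smooth, with positive limits at $\pm\infty$ and
$P'=O(e^{-cy^2})$ for some $c>0$. Let $\kappa\in(0,1)$. If $\Lambda$ is sufficiently large,
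the equation $(\Lambda Pg)''+\frac y2g'=0$ has a solution with $|Pg-1|\le\kappa$ on $\R$,
and $g$ has the properties assumed for $P$.
\end{lemma}

\begin{proof}
Let $V=Pg$ solve this linear equation with $V(0)=1$ and $V'(0)=0$. Then
$$
  V''+\frac{y}{2\Lambda P}V'=-\frac{y}{2\Lambda}\Big(\frac1P\Big)'V.
$$
With $P^*=\sup P$, we find for $y>0$ that
$$
  |V'(y)|\le\frac{1}{2\Lambda}\int_0^ys\,|(1/P)'(s)|\,|V(s)|\,
  e^{-(y^2-s^2)/(4\Lambda P^*)}ds.
$$
Since $\int_s^\infty e^{-(y^2-s^2)/(4\Lambda P^*)}dy\le\sqrt{\pi\Lambda P^*}$, we obtain
$\int_0^y|V'|ds\le C\Lambda^{-1/2}\sup_{[0,y]}|V|$. The same holds for $y<0$. Hence, for
large $\Lambda$, the function $V$ has limits and is uniformly close to one. The bound for
$|V'|$ then gives the Gaussian decay.
\end{proof}

\begin{lemma}\label{lem.prof}
For every $n\ge17$, there are a constant vector $\alpha\in(0,\infty)^n$ and a symmetric
matrix $a$ with positive entries such that \eqref{4.ode} has three different solutions $U$
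with the same limits $u^\pm\in(0,\infty)^n$.
\end{lemma}

\begin{proof}
{\em Step 1: Auxiliary species.} Let $y_k=k\mu$ for $k=1,\ldots,4$, and let
$I_0,\ldots,I_4$ be the five intervals, from left to right, into which these points divide
$\R$. For $\kappa\in(0,1)$, we set
$$
  c_k(y)=\kappa+\frac{\mathrm{e}(y/\kappa)}{\mathrm{e}(y_k/\kappa)},\qquad
  \mathrm{e}(y)=\int_y^\infty e^{-s^2/4}ds,\qquad k=1,\ldots,4.
$$
These functions solve $\kappa^2c_k''+\frac y2c_k'=0$. Since $y_k>0$, we have
$c_k\to\infty$ for $y<y_k$ and $c_k\to0$ for $y>y_k$ as $\kappa\to0$, uniformly outside
any neighborhood of $y_k$.

Applying Lemma \ref{lem.inv} with $P=\kappa+c_k$ gives functions $g_1,\ldots,g_4$. Applying
it with $P=1+c_k+g_{k+1}$, where $c_0=g_5=0$, gives functions $\beta_0,\ldots,\beta_4$. They
satisfy
$$
  |(\kappa+c_k)g_k-1|\le\kappa,\qquad|(1+c_k+g_{k+1})\beta_k-1|\le\kappa.
$$
Thus, $0<\beta_k\le2$, and $\beta_k$ converges to the characteristic function of $I_k$ as
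$\kappa\to0$, uniformly outside any neighborhood of $\{y_1,\ldots,y_4\}$. Let
$\alpha_*=\min_{i,y}\alpha_{\mu,i}(y)>0$. The media
\begin{equation}\label{4.med}
  \alpha_i^\kappa=\alpha_*+\sum_{k=0}^4\big(\alpha_{\mu,i}|_{I_k}-\alpha_*\big)\beta_k,
  \qquad i=1,\ldots,4,
\end{equation}
converge to $\alpha_\mu$ in the sense of Lemma \ref{lem.shoot}. We fix $\kappa$ such that
$(\alpha^\kappa,\mu^2a^*)$ has property (M). Let $F^\kappa$ be the corresponding map, with
sets $\cO_j$ and point $\omega$.

{\em Step 2: The joint system.} We regard $c_k$, $g_k$, and $\beta_k$ as $4+4+5$ auxiliary
species. If $n>17$, we add further auxiliary species with constant density and diffusivity
one. We assign the level $l=0$ to the four original species, $l=1$ to the $\beta_k$, $l=2$
to the $g_k$, and $l=3$ to all others. By construction and \eqref{4.med}, the $n$ species
together solve a system \eqref{4.ode} with constant $\alpha\in(0,\infty)^n$ and a matrix $a$
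with nonnegative entries. The entry $a_{ij}$ vanishes unless $l(i)<l(j)$ or $l(i)=l(j)=0$,
and the block of level zero equals $\mu^2a^*$.

We claim that this pair $(\alpha,a)$ has property (M). We split the data as $(\widehat z,z)$,
where $\widehat z$ belongs to the auxiliary species, and denote by $\widehat z^0$ the datum
of the functions from Step 1. Then
$$
  F(\widehat z,z)=\big(\widehat F(\widehat z),F^*(\widehat z,z)\big),\qquad
  F^*(\widehat z^0,z)=F^\kappa(z).
$$
The set of admissible data is open, so it contains $\overline B\times\overline{\cO_j}$ for a
small ball $B$ with center $\widehat z^0$.

The map $\widehat F$ is injective. To see this, take two data with the same image and proceed
from the highest level downwards. At each step, an auxiliary species has the same diffusivity
$P(y)$ in both solutions. The difference $(V,Z)$ of its components solves \eqref{4.ode} with
$U=V/P$ and $V(\pm\infty)=0$. The function $X=V+yZ$ satisfies $X'=2Z$ and $X''=U$. Hence,
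$X=o(y^2)$ and
$$
  PX''+\frac y2X'-X=0.
$$
The function $y^2+2\sup P$ is a supersolution of this equation. So
$\pm X-\gamma(y^2+2\sup P)$ cannot have a positive maximum for any $\gamma>0$, which gives
$X=0$ and $V=Z=0$.

By Borsuk's theorem, the degree of the injective continuous map $\widehat F$ on $B$ at
$\widehat\omega=\widehat F(\widehat z^0)$ is odd. The homotopy
$$
  \big(\widehat F(\widehat z),\ F^*(\widehat z^0+\theta(\widehat z-\widehat z^0),z)\big),
  \qquad0\le\theta\le1,
$$
does not take the value $(\widehat\omega,\omega)$ on $\pa(B\times\cO_j)$. Therefore, up to
the sign given by the ordering of the variables,
$$
  \deg\big(F,B\times\cO_j,(\widehat\omega,\omega)\big)
  =\deg(\widehat F,B,\widehat\omega)\deg(F^\kappa,\cO_j,\omega)\ne0.
$$

{\em Step 3: Symmetrization.} For $\tau>0$, we define
$$
  a_{ij}^\tau=a_{ij}+\tau\quad\mbox{if }l(i)\le l(j),\qquad
  a_{ji}^\tau=\tau^{l(j)-l(i)}a_{ij}^\tau\quad\mbox{if }l(i)<l(j).
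$$
All entries are positive, and $a^\tau\to a$ as $\tau\to0$. Thus, $(\alpha,a^\tau)$ has
property (M) for small $\tau$, and we obtain three profiles with the same limits. With
$\pi_i=\tau^{-l(i)}$, we have $\pi_ia_{ij}^\tau=\pi_ja_{ji}^\tau$. The rescaled densities
$\pi_iU_i$ solve the system with the symmetric matrix $(a_{ij}^\tau/\pi_j)$.
\end{proof}

\subsection{End of the proof}

Lemma \ref{lem.prof} gives three solutions on the real line. It remains to transfer them
to $\Omega=(-1,1)$. Let $U$ be one of the profiles, and let
$\psi\in C_0^\infty(\Omega;[0,1])$ equal one near zero. We set
$$
  \bar u(x,t)=u^\pm+\psi(x)\big(U(x/\sqrt t)-u^\pm\big)\quad\mbox{for }\pm x\ge0,\ 0<t\le1.
$$
This function is smooth, constant near $x=\pm1$, and takes values in a compact subset of
$(0,\infty)^n$. By the Gaussian decay,
\begin{equation}\label{4.ubar}
  |\bar u_x|^2+|\bar u_{xx}|+|\bar u_t|\le C/t,\qquad
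  |\varrho|\le Ce^{-c/t},\quad\mbox{where }\varrho=\Phi(\bar u)_{xx}-\bar u_t.
\end{equation}
Since $\Phi$ is quadratic, $u=\bar u+w$ is a solution if
\begin{equation}\label{4.w}
  w_t-(A(\bar u)w)_{xx}=\varrho+Q(w,w)_{xx},\qquad w_x(\pm1,t)=0,\quad w(\cdot,0)=0,
\end{equation}
where $Q_i(w,\widehat w)=w_i(a\widehat w)_i$.

For $T\le1$ and $N\ge1$, let $\|g\|_N=\|t^{-N}g\|_{L^2(\Omega_T)}$. Let $\mathcal X$ be the
Hilbert space of functions $w\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))$ that satisfy
the boundary and initial conditions in \eqref{4.w} and have finite norm
$\|w\|_{\mathcal X}^2=\|w_t\|_N^2+\|w_{xx}\|_N^2$. In the following, the constants do not
depend on $N$ and $T$. Hardy's inequality in time and integration by parts in space give
\begin{equation}\label{4.hardy}
  \|w\|_{N+1}\le N^{-1}\|w\|_{\mathcal X},\quad
  \|w_x\|_{N+1/2}\le N^{-1/2}\|w\|_{\mathcal X},\quad
  \|w(t)\|_{H^1}\le Ct^N\|w\|_{\mathcal X}.
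\end{equation}

For $0\le\theta\le1$, let $A_\theta=(1-\theta)\mathrm{Id}+\theta A(\bar u)$ and
$\mathcal L_\theta w=w_t-(A_\theta w)_{xx}$. We claim that for sufficiently large $N$,
\begin{equation}\label{4.apr}
  \|w\|_{\mathcal X}\le C\|\mathcal L_\theta w\|_N\quad\mbox{for }w\in\mathcal X.
\end{equation}
Set $g=w_t-A_\theta w_{xx}$. By \eqref{4.ubar} and \eqref{4.hardy},
$\|g-\mathcal L_\theta w\|_N\le CN^{-1/2}\|w\|_{\mathcal X}$. Since $a$ is symmetric with
positive entries, (H3) holds with $\pi_i=1$. So $H=h''(\bar u)$ and $HA_\theta$ are uniformly
positive definite. We multiply the definition of $g$ by $-t^{-2N}Hw_{xx}$ and use
$$
  -\int_\Omega w_t\cdot Hw_{xx}dx=\frac12\frac{d}{dt}\int_\Omega w_x\cdot Hw_xdx
  +\int_\Omega\Big(w_t\cdot H_xw_x-\frac12w_x\cdot H_tw_x\Big)dx.
$$
The first term on the right-hand side gives a nonnegative contribution after multiplication
by $t^{-2N}$ and integration by parts in time. The boundary term at $t=0$ vanishes along a
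sequence of times, because $\|w_x\|_{N+1/2}<\infty$. The other terms are estimated by
\eqref{4.ubar} and \eqref{4.hardy}. This yields
$$
  c\|w_{xx}\|_N^2\le C\|g\|_N\|w\|_{\mathcal X}+CN^{-1/2}\|w\|_{\mathcal X}^2.
$$
Together with $\|w_t\|_N\le\|g\|_N+C\|w_{xx}\|_N$, we obtain \eqref{4.apr}. We fix such an $N$.

The heat operator $\mathcal L_0$ maps $\mathcal X$ onto $\{g:\|g\|_N<\infty\}$. Indeed, the
solution to $\mathcal L_0w=g$ satisfies
$\int_0^s(\|w_t\|_{L^2}^2+\|w_{xx}\|_{L^2}^2)dt\le\int_0^s\|g\|_{L^2}^2dt$ for every $s\le T$,
and this inequality is preserved by decreasing weights. By \eqref{4.apr} and the method of
continuity, $\mathcal L_1$ is invertible, with a bound that is independent of $T$.
Furthermore, \eqref{4.hardy} and $\|w_x\|_{L^\infty}\le C\|w_{xx}\|_{L^2}$ show that
$$
  \|Q(w,\widehat w)_{xx}\|_N\le C\|w\|_{\mathcal X}\|\widehat w\|_{\mathcal X},
$$
while $\|\varrho\|_N\to0$ as $T\to0$. For small $T$, the contraction principle provides a
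solution $w\in\mathcal X$ to \eqref{4.w} whose norm is as small as we wish.

By \eqref{4.hardy}, $u=\bar u+w$ takes values in a compact subset of $(0,\infty)^n$ and is
continuous for $t>0$. We have $\|\bar u_x(t)\|_{L^p}\le Ct^{-1/q}$ for $2/q+1/p=1$. Moreover,
$w_x\in L^\infty(0,T;L^2)\cap L^2(0,T;L^\infty)\subset L^q(0,T;L^p)$ for $p\ge2$. This gives
the stated bounds for $\pa_xu$ and, in particular, $u\in L^2(0,T;H^1(\Omega))$. Since
$u(t)\to u^0$ in $L^2(\Omega)$, the function $u$ is a bounded weak solution. The usual chain
rule shows that it is a renormalized solution and satisfies the entropy equality.

Finally, $u(y\sqrt t,t)\to U(y)$ as $t\to0$ for every $y\in\R$. Therefore, the three profiles
of Lemma \ref{lem.prof} lead to three different solutions on a common time interval. \qed


\begin{thebibliography}{99}

\bibitem{ABC23} D.~Albritton, E.~Bru\'e, and M.~Colombo. Gluing non-unique Navier-Stokes
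solutions. {\em Ann. PDE} 9 (2023), no.~17.

\bibitem{BRZ22} M.~Braukhoff, C.~Raithel, and N.~Zamponi. Partial H\"older regularity for
solutions of a class of cross-diffusion systems with entropy structure.
{\em J. Math. Pures Appl.} 166 (2022), 30--69.

\bibitem{CJSY26} J.~A.~Carrillo, A.~J\"ungel, J.~Skrzeczkowski, and Y.~Yao. Non-uniqueness of
weak solutions to cross-diffusion systems with advection. Preprint, 2026. arXiv:2606.25783.

\bibitem{CDJ18} X.~Chen, E.~Daus, and A.~J\"ungel. Global existence analysis of cross-diffusion
population systems for multiple species. {\em Arch. Ration. Mech. Anal.} 227 (2018), 715--747.

\bibitem{ChJu17} X.~Chen and A.~J\"ungel. Global renormalized solutions to
reaction-cross-diffusion systems with self-diffusion. {\em J. Differential Equations} 267 (2019),
5901--5937. arXiv:1711.01463.

\bibitem{ChJu19} X.~Chen and A.~J\"ungel. Weak-strong uniqueness of renormalized solutions to
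reaction-cross-diffusion systems. {\em Math. Models Methods Appl. Sci.} 29 (2019), 237--270.
arXiv:1805.02950.

\bibitem{Dei85} K.~Deimling. {\em Nonlinear Functional Analysis}. Springer, Berlin, 1985.

\bibitem{ElPa26} C.~Elbar and G.~Parker. Interfaces and non-uniqueness in a cross-diffusion
system with independent drifts. Preprint, 2026. arXiv:2606.25781.

\bibitem{Fis15} J.~Fischer. Global existence of renormalized solutions to entropy-dissipating
reaction-diffusion systems. {\em Arch. Ration. Mech. Anal.} 218 (2015), 553--587.

\bibitem{Fis17} J.~Fischer. Weak-strong uniqueness of solutions to entropy-dissipating
reaction-diffusion equations. {\em Nonlinear Anal.} 159 (2017), 181--207.

\bibitem{GHJ26} N.~Geltner, M.~Heitzinger, and A.~J\"ungel. Improved weak-strong uniqueness for
general cross-diffusion systems. Preprint, August 2026. arXiv:2608.11982.

\bibitem{Hop22} K.~Hopf. Weak-strong uniqueness for energy-reaction-diffusion systems.
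{\em Math. Models Methods Appl. Sci.} 32 (2022), 1015--1069.

\bibitem{JaKa79} W.~J\"ager and H.~Kaul. Uniqueness and stability of harmonic maps and their
Jacobi fields. {\em Manuscripta Math.} 28 (1979), 269--291.

\bibitem{JiSv15} H.~Jia and V.~\v{S}ver\'ak. Are the incompressible 3d Navier-Stokes equations
locally ill-posed in the natural energy space? {\em J. Funct. Anal.} 268 (2015), 3734--3766.

\bibitem{MiSc23} A.~Mielke and S.~Schindler. Existence of similarity profiles for diffusion
equations and systems. arXiv:2301.10360.

\bibitem{PhTe19} D.~Pham and R.~Temam. A result of uniqueness of solutions of the
Shigesada-Kawasaki-Teramoto equations. {\em Adv. Nonlinear Anal.} 8 (2019), 497--507.

\bibitem{SKT79} N.~Shigesada, K.~Kawasaki, and E.~Teramoto. Spatial segregation of interacting
species. {\em J. Theor. Biol.} 79 (1979), 83--99.

\end{thebibliography}

\end{document}
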